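\documentclass[12pt, reqno, oneside, a4paper]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb, amsmath, amsthm, hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Two-term asymptotics of minimal eigenvalues]{On the two-term Weyl law for convex domains and the minimisation of eigenvalues of the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the least value of the $k$-th Neumann eigenvalue among convex domains of given diameter or, in the plane, of given perimeter. Farrington proved that minimisers converge to the ball as $k\to+\infty$. We find the second term in the asymptotics of the least value, characterise the sequences which attain it, and obtain a rate of convergence. Under perimeter constraint in dimension $d\geq3$, we find the threshold, with its constant, for the growth of the diameter below which these conclusions persist. The proofs rest on a uniform Weyl law for convex domains with no logarithmic loss, and on a version of Ivrii's two-term law for Hausdorff convergent sequences of convex domains. Neither requires any smoothness.
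\end{abstract}

\maketitle

\section{Introduction}

Let $\O_d$, $d\geq2$, be the collection of bounded convex domains in $\R^d$, equipped with the Hausdorff distance $d_H$. For $\Omega\in\O_d$, write $0<\lambda_1(\Omega)<\lambda_2(\Omega)\leq\cdots$ and $0=\mu_1(\Omega)<\mu_2(\Omega)\leq\cdots$ for the Dirichlet and Neumann eigenvalues of the Laplacian. Let $\cN^D_\Omega(\alpha)$ and $\cN^N_\Omega(\alpha)$ count those which are less than $\alpha$. According to Weyl's law,
\[
\cN^D_\Omega(\alpha)\sim\cN^N_\Omega(\alpha)\sim c_d|\Omega|\alpha^{d/2}\quad\text{as }\alpha\to+\infty,\qquad c_d:=\frac{\omega_d}{(2\pi)^d},
\]
where $\omega_d$ is the volume of the unit ball. High eigenvalues are thus small when the volume is large, and the ball is the natural candidate, for large $k$, in the problems
\begin{gather}
\inf\{\mu_k(\Omega):\Omega\in\O_d,\ \diam(\Omega)=1\},\label{P:diam}\\
\inf\{\mu_k(\Omega):\Omega\in\O_2,\ |\partial\Omega|=1\},\label{P:per}\\
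\inf\{\mu_k(\Omega):\Omega\in\O_d,\ |\partial\Omega|\leq1,\ \diam(\Omega)\leq f(k)\},\quad d\geq3.\label{P:f}
\end{gather}
The bound on the diameter in \eqref{P:f} is there because the infimum would otherwise vanish. In each problem we denote the infimum by $m_k$. We write $B$ for the ball of unit diameter in \eqref{P:diam} and of unit perimeter in \eqref{P:per} and \eqref{P:f}, and $R$ for its radius. Convergence to $B$ is always meant up to translations.

For Dirichlet eigenvalues, the convergence of minimisers to $B$ is due to Bucur and Freitas \cite{BF} and van den Berg \cite{vdB}. The Neumann case is due to Farrington; see also \cite{BHM} for existence and numerical results in the plane.

\begin{thm}[{\cite[Thms.~1.3--1.5, adapted]{Far}}]\label{thm:Far}
Problems \eqref{P:diam} and \eqref{P:per} have minimisers for all large $k$, and these converge to $B$. The same holds for \eqref{P:f} if $1\ll f(k)\ll k^{1/(d(d-1))}$.
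\end{thm}

Farrington's argument gives $m_k=\mu_k(B)+o(k^{2/d})$, and no rate of convergence is stated. Our main result is that the ball remains optimal at the next order.

\begin{thm}\label{thm:main}
For problems \eqref{P:diam} and \eqref{P:per}, the following hold as $k\to+\infty$.
\begin{itemize}
\item[(i)] One has $m_k=\mu_k(B)+o(k^{1/d})$. Explicitly,
\begin{equation}\label{eq:mk}
m_k=\frac{4\pi^2}{R^2\omega_d^{4/d}}\,k^{2/d}-\frac{2\pi^2\omega_{d-1}}{R^2\omega_d^{1+2/d}}\,k^{1/d}+o(k^{1/d}).
\end{equation}
\item[(ii)] Admissible domains $\Omega_k$ satisfy $\mu_k(\Omega_k)=m_k+o(k^{1/d})$ if and only if $|B|-|\Omega_k|=o(k^{-1/d})$.
\item[(iii)] Any such sequence, in particular any sequence of minimisers, satisfies, after translations,
\[
d_H(\Omega_k,B)=\begin{cases}o(k^{-1/4}),&d=2,\\ o(k^{-1/6}\sqrt{\log k}),&d=3,\\ o(k^{-2/(d(d+1))}),&d\geq4.\end{cases}
\]
\end{itemize}
The same is true for $\lambda_k$, under diameter or perimeter constraint and in any dimension, with the sign of the second term in \eqref{eq:mk} reversed.
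\end{thm}

In the plane, for instance, $m_k=16(k-\sqrt k)+o(\sqrt k)$ for \eqref{P:diam} and $m_k=16\pi^2(k-\sqrt k)+o(\sqrt k)$ for \eqref{P:per}. We do not claim that the rates in (iii) are optimal for exact minimisers.

For problem \eqref{P:f}, the growth condition in Theorem \ref{thm:Far} can be replaced by a sharp one. Set
\[
f_*(k):=\frac{2(c_d|B|)^{1/d}}{(c_{d-2}\,\omega_{d-2})^{1/(d-2)}}\;k^{2/(d(d-2))}.
\]
When $d=3$ this is $(\sqrt\pi/36)^{1/3}k^{2/3}$, whereas Theorem \ref{thm:Far} requires $f(k)\ll k^{1/6}$.

\begin{thm}\label{thm:threshold}
Let $d\geq3$ and $f(k)\geq\diam(B)$.
\begin{itemize}
\item[(i)] If $\limsup f(k)/f_*(k)<1$, then \eqref{P:f} has a minimiser for all large $k$, and statements (i)--(iii) of Theorem \ref{thm:main} hold for this problem.
\item[(ii)] If $\liminf f(k)/f_*(k)>1$, then $\limsup m_k/\mu_k(B)<1$, and $\diam(\Omega_k)\to+\infty$ for any admissible sequence with $\mu_k(\Omega_k)\sim m_k$.
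\end{itemize}
\end{thm}

The difficulty in these problems is that the domain changes with $k$ and that we have no control on its regularity beyond convexity. For a fixed smooth domain, Seeley \cite{See} showed that the remainder in Weyl's law is $O(\alpha^{(d-1)/2})$, and Ivrii \cite{Ivr} found the second term when almost no billiard trajectory is periodic. The papers \cite{BI} lower the regularity to a $C^1$ Dini condition, which convex domains need not satisfy. For general convex or Lipschitz domains, the two-sided remainder estimates that we know of lose a factor $\log\alpha$; see Netrusov and Safarov \cite{NS}, Frank and Larson \cite{FL1,FL2}, and Jiang and Lin \cite{JL}. Such estimates determine $m_k$ at best up to $O(k^{1/d}\log k)$, which hides the second term.

Frank and Larson do prove uniform two-term asymptotics on convex domains for Riesz means of any positive order \cite[Thm.~1.2]{FL1}. They deduce an analogue of Theorem \ref{thm:main}(i) for certain Riesz means under volume constraint \cite[Thm.~1.7]{FL2}. Individual eigenvalues correspond to order zero, which these two-term results exclude. In the plane, P\'olya's inequalities have recently been announced for simply connected domains; see \cite{Baur}, which builds on work of Tang and Wang and gives an exact formula for the Dirichlet remainder, and \cite{NP}. The Neumann inequality bounds $\mu_k$ from above, while we need bounds from below.

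We prove two results on the counting function itself. Let $V_j(\Omega)$ be the intrinsic volumes, defined by Steiner's formula $|\Omega+B(0,t)|=\sum_{j=0}^d\omega_{d-j}V_j(\Omega)t^{d-j}$. In particular, $V_{d-1}(\Omega)=|\partial\Omega|/2$.

\begin{thm}\label{thm:uniform}
For all $\Omega\in\O_d$, $\alpha>0$ and $\#\in\{D,N\}$,
\[
\left|\cN^\#_\Omega(\alpha)-c_d|\Omega|\alpha^{d/2}\right|\leq C_d\sum_{j=0}^{d-1}V_j(\Omega)\,\alpha^{j/2}.
\]
For $\#=D$, only the term $j=d-1$ is needed.
\end{thm}

A boundary point is \emph{regular} if it has a unique supporting hyperplane; almost all boundary points are regular. Write $\Sp$ for the unit sphere. We call $\Omega\in\O_d$ \emph{non-periodic} if, for almost every $(x,\theta)\in\Omega\times\Sp$, the billiard trajectory issuing from $(x,\theta)$ meets $\partial\Omega$ only at regular points, does so finitely often in bounded time, and never returns to $(x,\theta)$. Balls are non-periodic, since the chords of a closed trajectory subtend a rational multiple of $\pi$.

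\begin{thm}\label{thm:twoterm}
Let $\Omega_n\in\O_d$ converge to a non-periodic $\Omega\in\O_d$, and let $\alpha_n\to+\infty$. Then
\[
\cN^\#_{\Omega_n}(\alpha_n)=c_d|\Omega_n|\alpha_n^{d/2}\pm\frac{c_{d-1}}4|\partial\Omega|\alpha_n^{(d-1)/2}+o(\alpha_n^{(d-1)/2}).
\]
\end{thm}

Here and below, the upper sign refers to Neumann and the lower sign to Dirichlet conditions. No relation is imposed between $\alpha_n$ and $d_H(\Omega_n,\Omega)$.

\medskip
\textbf{Plan of the paper:} Section \ref{sec:bounds} contains the proof of Theorem \ref{thm:uniform}. In Section \ref{sec:proofs}, we deduce Theorems \ref{thm:main} and \ref{thm:threshold} from Theorems \ref{thm:uniform} and \ref{thm:twoterm}. Section \ref{sec:stability}, which does not depend on Section \ref{sec:proofs}, contains the proof of Theorem \ref{thm:twoterm}. Standard facts from convex geometry are taken from \cite{Sch}.

\section{Order-sharp bounds on the counting functions}\label{sec:bounds}

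Let $H$ be the Dirichlet or Neumann Laplacian on $\Omega\in\O_d$, and let $\delta(x)=\dist(x,\R^d\setminus\Omega)$. Put
\[
h=\alpha^{-1/2},\quad L=\frac{h^2H-1}{2h},\quad U(t)=e^{-itL},\quad e_\xi(x)=e^{ix\cdot\xi/h},\quad s_\xi=\frac{|\xi|^2-1}{2h}.
\]
The corresponding operators on $\R^d$ are denoted by $L_0$ and $U_0(t)$, so that $L_0e_\xi=s_\xi e_\xi$. Let $\Theta(x)=\sum|u_j(x)|^2$, summed over orthonormal eigenfunctions with eigenvalue less than $h^{-2}$. Then $\cN^\#_\Omega(\alpha)=\int_\Omega\Theta$. Heat kernel bounds, due to Li and Yau \cite{LY} in the Neumann case, give
\begin{equation}\label{eq:LY}
\Theta(x)\leq\frac{C_d}{|\Omega\cap B(x,h)|}\quad\text{if }\#=N,\qquad\Theta(x)\leq C_dh^{-d}\quad\text{if }\#=D;
\end{equation}
see \cite[\S2.1]{FL1}.

For real $\chi\in C_c^\infty(\Omega)$, let $\sigma_\xi$ and $\sigma^0_\xi$ be the spectral measures of $L$ and $L_0$ at the vector $\chi e_\xi$. By Plancherel's theorem,
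\begin{equation}\label{eq:planch}
\int\chi^2(\Theta-c_dh^{-d})\,dx=(2\pi h)^{-d}\int_{\R^d}(\sigma_\xi-\sigma_\xi^0)\big((-\infty,0)\big)\,d\xi.
\end{equation}
We compare these measures through $\widehat\sigma_\xi(t)=\langle U(t)\chi e_\xi,\chi e_\xi\rangle$. Since $\widehat\sigma_\xi(-t)=\overline{\widehat\sigma_\xi(t)}$, it suffices to follow the wave packet $\chi e_\xi$ in whichever direction of time keeps it inside $\Omega$ for longer. Adapting the time interval to the point goes back to Seeley \cite{See}, and choosing its direction is familiar from Ivrii's work. What convexity adds is that the resulting errors can be summed by integrating over chords.

We first recall Esseen's smoothing inequality, cf.\ \cite[\S XVI.3]{Fel}. Fix a Schwartz function $\kappa\geq0$ on $\R$ with $\int\kappa=1$ and $\supp\widehat\kappa\subset(-1,1)$, and put $\kappa_T(s)=T\kappa(Ts)$.

\begin{lemma}\label{lem:smooth}
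Let $M:\R\to\R$ be bounded and $\Lambda\geq0$. If $M(s)+\Lambda s$ is non-decreasing, then $\sup|M|\leq2\sup|M*\kappa_T|+C\Lambda/T$ for all $T>0$.
\end{lemma}

\begin{proof}
Choose $A$ with $\int_{|s|>A}\kappa\leq1/4$. If $M(s)\geq0$, then $M\geq M(s)-2A\Lambda/T$ on $[s,s+2A/T]$. Hence $(M*\kappa_T)(s+A/T)\geq\frac34M(s)-2A\Lambda/T-\frac14\sup|M|$. If $M(s)<0$, argue in the same way on $[s-2A/T,s]$. Now take the supremum over $s$.
\end{proof}

When $M$ is the distribution function of a finite signed measure with $\widehat{dM}(t)=O(t^2)$, Fourier inversion gives
\begin{equation}\label{eq:inv}
\sup|M*\phi|\leq\int|\widehat{dM}(t)\,\widehat\phi(t)|\,\frac{dt}{|t|}\qquad\text{for all Schwartz functions }\phi.
\end{equation}

\begin{lemma}\label{lem:packet}
Let $h\leq1$. The following hold with $C$ depending only on $d$, on $\diam(\supp\chi)$ and on bounds for finitely many derivatives of $\chi$.
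\begin{itemize}
\item[(i)] If $\supp\chi+[0,1]t\xi\subset\Omega$, then $|(\widehat\sigma_\xi-\widehat\sigma^0_\xi)(\pm t)|\leq Ch^2t^2$ and
\[
\|U(t)\chi e_\xi-e^{-its_\xi}\chi(\cdot-t\xi)e_\xi\|\leq C(h|t|+h^2t^2).
\]
\item[(ii)] If $|\xi|\geq2$, then $(\sigma_\xi+\sigma^0_\xi)((-\infty,0))\leq C(h/|\xi|)^{2d}$.
\item[(iii)] For each $\theta\in\Sp$, the measure $\int_0^3\sigma^0_{\rho\theta}\,\rho^{d-1}d\rho$ has a density bounded by $Ch$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $\psi(t)=e^{-its_\xi}e_\xi\cdot(\chi+\frac{iht}2\Delta\chi)(\cdot-t\xi)$ stays in $C_c^\infty(\Omega)$ between the times $0$ and $t$. A computation gives $\|(i\partial_t-L_0)\psi\|=\frac14h^2|t|\,\|\Delta^2\chi\|$. By Duhamel's formula, both $U(t)\chi e_\xi$ and $U_0(t)\chi e_\xi$ are within $Ch^2t^2$ of $\psi(t)$. The bound at $-t$ follows by conjugation.

(ii) The function $(h^2H-|\xi|^2)^d\chi e_\xi=e_\xi(-2ih\xi\cdot\nabla-h^2\Delta)^d\chi$ has norm at most $C(h|\xi|)^d$. On the spectral subspace $L<0$ we have $|\xi|^2-h^2H\geq\frac34|\xi|^2$. The same applies on $\R^d$.

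(iii) The measure $\sigma^0_\xi$ is the image of $\mathfrak m(\eta-\xi)\,d\eta$ under $\eta\mapsto s_\eta$, where $\mathfrak m(\zeta)=(2\pi h)^{-d}|\widehat\chi(\zeta/h)|^2$. With $q=(1+2hs)^{1/2}$, the density at $s>-1/(2h)$ is therefore
\[
hq^{d-2}\int_\Sp\int_0^3\mathfrak m(q\theta'-\rho\theta)\,\rho^{d-1}d\rho\,d\theta'.
\]
Here $q\leq3+|q\theta'-\rho\theta|$, and
\[
(3+|\zeta|)^{d-2}\mathfrak m(\zeta)\leq\mathfrak m_*(\zeta):=Ch^{-d}(1+|\zeta|/h)^{-d-1}.
\]
As $|q\theta'-\rho\theta|=|\rho\theta'-q\theta|$, the density is at most $h\int_{\R^d}\mathfrak m_*(\eta-q\theta)\,d\eta\leq Ch$.
\end{proof}

Let $\ell(x,\theta)$ be the length of the chord of $\Omega$ through $x$ parallel to $\theta$.

\begin{prop}\label{prop:local}
Let $z\in\Omega$ and $r=\delta(z)/8\geq h$. Let $\chi\in C_c^\infty(B(z,r))$ be real, with $|\nabla^j\chi|\leq C_jr^{-j}$ for all $j\geq0$. Then, with $C$ depending only on $d$ and the $C_j$,
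\[
h^{d-1}\left|\int\chi^2(\Theta-c_dh^{-d})\right|\leq C\int_{B(z,r)}\left(\frac{h^{1/3}}{\delta(x)^{4/3}}+\int_\Sp\frac{d\theta}{\ell(x,\theta)}\right)dx.
\]
\end{prop}

\begin{proof}
By scaling we may take $r=1$. Fix $x\in B(z,1)$ and $\theta\in\Sp$, and write $\ell=\ell(x,\theta)$. For one choice of $\theta'\in\{\theta,-\theta\}$, the chord extends from $x$ by at least $\ell/2$ in the direction $\theta'$. Since $\delta$ is concave on $\Omega$, we have $\delta(x+t\theta')\geq\delta(x)/2>3$ for $0\leq t\leq\ell/4$. Hence $B(z,1)+[0,\ell/4]\theta'\subset\Omega$.

Consider
\[
M_\theta(s)=h^{-1}\int_0^2(\sigma_{\rho\theta}-\sigma^0_{\rho\theta})\big((-\infty,s)\big)\,\rho^{d-1}d\rho.
\]
By Lemma \ref{lem:packet}, $M_\theta(s)+Cs$ is non-decreasing, and $|\widehat{dM_\theta}(t)|\leq Cht^2$ for $|t|\leq\ell/8$. Lemma \ref{lem:smooth} and \eqref{eq:inv}, with $T=\min\{\ell/8,h^{-1/3}\}$, give
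\[
|M_\theta(0)|\leq C(hT^2+T^{-1})\leq C(h^{1/3}+\ell^{-1}).
\]
Integrate over $\theta$ and insert the result in \eqref{eq:planch}, using Lemma \ref{lem:packet}(ii) for $|\xi|\geq2$. Finally, average over $x\in B(z,1)$, where $7<\delta(x)<9$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Take a Whitney partition $\sum_i\chi_i^2=1$ of $\Omega$. Thus $\chi_i\in C_c^\infty(B(z_i,r_i))$ with $r_i=\delta(z_i)/8$, the balls have bounded overlap, and $|\nabla^j\chi_i|\leq C_jr_i^{-j}$, with all constants independent of $\Omega$.

By Fubini's theorem, $\int_\Omega\ell(x,\theta)^{-1}dx$ is the measure of the projection of $\Omega$ onto $\theta^\perp$, and so is at most $|\partial\Omega|/2$. The level sets of $\delta$ in $\Omega$ have measure at most $|\partial\Omega|$, so that
\begin{equation}\label{eq:coarea}
\int_{\{\delta>Kh\}}h^{1/3}\delta^{-4/3}\,dx\leq3K^{-1/3}|\partial\Omega|\qquad(K\geq1).
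\end{equation}
By Proposition \ref{prop:local}, the terms with $r_i\geq h$ therefore contribute at most $C|\partial\Omega|h^{1-d}$ to $|\int(\Theta-c_dh^{-d})|$.

The other terms are supported in the layer $\{x\in\Omega:\delta(x)<9h\}$, which has volume at most $9h|\partial\Omega|$. By \eqref{eq:LY}, this settles the Dirichlet case. In the Neumann case, tile $\R^d$ by cubes $Q$ of diameter $h$. By \eqref{eq:LY}, $\int_{Q\cap\Omega}\Theta\leq C$. The number of cubes meeting the layer is at most
\[
Ch^{-d}\big(10h|\partial\Omega|+|(\Omega+B(0,h))\setminus\Omega|\big)\leq C\sum_{j=0}^{d-1}V_j(\Omega)h^{-j}.\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:threshold}}\label{sec:proofs}

We shall use the continuity of $\mu_k$ on $\O_d$ \cite{Ross}, the Payne--Weinberger inequality $\mu_2(\Omega)\geq\pi^2/\diam(\Omega)^2$ \cite{PW}, and the following form of the isoperimetric inequality. Let $\Psi_2(t)=t^{1/2}$, $\Psi_3(t)=(t\log\frac1t)^{1/2}$, and $\Psi_d(t)=t^{2/(d+1)}$ for $d\geq4$.

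\begin{thm}[Bonnesen for $d=2$, Fuglede \cite{Fug}]\label{thm:Fug}
If $\Omega\in\O_d$ has volume $\omega_d$ and $t=|\partial\Omega|/(d\omega_d)-1$ is sufficiently small, depending on $d$, then a translate of $\Omega$ lies within Hausdorff distance $C_d\Psi_d(t)$ of the unit ball.
\end{thm}

In all our problems, admissible domains satisfy $|\partial\Omega|\leq|\partial B|$. Under diameter constraint, this follows from Cauchy's formula and the isodiametric inequality for the projections. Hence $|\Omega|\leq|B|$, and the isoperimetric deficit of $\Omega$ is at most $(|B|/|\Omega|)^{(d-1)/d}-1$. When $|B|-|\Omega|$ is small, Theorem \ref{thm:Fug} thus gives, after a translation,
\begin{equation}\label{eq:stab}
d_H(\Omega,B)\leq C\,\Psi_d(|B|-|\Omega|).
\end{equation}
Put $\beta_k=(k/(c_d|B|))^{1/d}$, so that $\mu_k(B)\sim\lambda_k(B)\sim\beta_k^2$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
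We first show that, along any sequence of indices $k\to+\infty$ and for any admissible $\Omega_k$,
\begin{equation}\label{eq:compact}
\limsup\mu_k(\Omega_k)/\beta_k^2\leq1\quad\Longrightarrow\quad|\Omega_k|\to|B|.
\end{equation}
Under the hypothesis, there are $h_k\sim\beta_k^{-1}$ with
\begin{equation}\label{eq:count}
\cN^N_{\Omega_k}(h_k^{-2})\geq k\sim c_d|B|h_k^{-d}.
\end{equation}
The conclusion then follows from Theorem \ref{thm:uniform}, provided that
\begin{equation}\label{eq:Vj}
h_k^{d-j}V_j(\Omega_k)\to0\qquad(0\leq j\leq d-1).
\end{equation}
This holds in \eqref{P:diam} and \eqref{P:per}, where the diameters are bounded. In the Dirichlet problems we need only $j=d-1$, and the perimeters are bounded.

Now let $\Omega_k$ be admissible with $|\Omega_k|\to|B|$. Then $\Omega_k\to B$ by \eqref{eq:stab}, and $\alpha_k:=\mu_k(\Omega_k)\to+\infty$ by Theorem \ref{thm:uniform}. Apply Theorem \ref{thm:twoterm} to both ends of $\cN^N_{\Omega_k}(\alpha_k)<k\leq\cN^N_{\Omega_k}(\alpha_k+1)$ and solve for $\sqrt{\alpha_k}$. Since $|\partial B|=d|B|/R$, we obtain
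\begin{equation}\label{eq:expansion}
\sqrt{\mu_k(\Omega_k)}=\beta_k\left(\frac{|B|}{|\Omega_k|}\right)^{1/d}-\frac{\pi\omega_{d-1}}{2R\omega_d}+o(1).
\end{equation}
For $\lambda_k$ the constant term has the opposite sign.

By \eqref{eq:compact}, the expansion \eqref{eq:expansion} applies to every admissible sequence with $\mu_k(\Omega_k)=m_k+o(k^{1/d})$. It also applies to $B$. As $|\Omega_k|\leq|B|$, comparing the two proves (i). Part (ii) now follows from \eqref{eq:expansion}, and (iii) from (ii) and \eqref{eq:stab}.
\end{proof}

In problem \eqref{P:f}, condition \eqref{eq:Vj} can fail for $j=d-2$. The next lemma shows that the domain then has no more eigenvalues, to leading order, than a $(d-2)$-dimensional ball of the same diameter. A different collapsing regime, in which the thickness is comparable to $h$, is treated in \cite[Thm.~1.8]{FL2}.

\begin{lemma}\label{lem:collapse}
Let $p=d-2\geq1$ and $h=h_k\to0$. Suppose that $\Omega_k\in\O_d$ satisfy $|\partial\Omega_k|\leq1$, $\diam(\Omega_k)\leq Ch^{-2/p}$ and $V_p(\Omega_k)\geq ch^{-2}$ for some $c>0$. Then
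\[
\cN^N_{\Omega_k}(h^{-2})\leq(1+o(1))\,c_p\,\omega_p\left(\frac{\diam(\Omega_k)}{2h}\right)^p.
\]
\end{lemma}

\begin{proof}
By John's theorem, after a rigid motion $\Omega_k=\operatorname{diag}(a_1,\dots,a_d)\Omega_k'$, where $a_1\geq\dots\geq a_d$ and $B(0,1)\subset\Omega_k'\subset B(0,d)$. Then $V_j(\Omega_k)$ is comparable to $a_1\cdots a_j$. The hypotheses therefore imply that $a_1,\dots,a_p$ are comparable to $h^{-2/p}$ and that $a_{d-1},a_d=O(h^2)$. Passing to a subsequence, we may assume that $\Omega_k'\to\Omega'$.

Let $D_k$ be the projection of $\Omega_k$ onto the first $p$ coordinates; it contains $B(0,a_p)$. Fix $\epsilon\in(0,\frac12)$ and a positive integer $M$, and tile $\R^p$ by cubes $Q$ of side $Mh$. By Neumann bracketing, $\cN^N_{\Omega_k}(h^{-2})$ is at most the sum of the counting functions of the convex pieces $\Omega_k\cap(Q\times\R^2)$. Call $Q$ \emph{inner} if its centre $x_Q$ lies in $(1-\epsilon)D_k$.

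Choose any inner cube for each $k$, and transform its piece by
\[
(x',x_{d-1},x_d)\mapsto y=\left(\frac{x'-x_Q}h,\ \frac{x_{d-1}}{2d\,a_{d-1}},\ \frac{x_d}{2d\,a_d}\right).
\]
For large $k$ we have $h^2|\nabla_xu|^2\geq|\nabla_yu|^2$. So the piece has at most as many eigenvalues below $h^{-2}$ as its image has below $1$. Along a subsequence, the images converge to $(-\frac M2,\frac M2)^p\times\Sigma$, where $2d\,\Sigma$ is the section of $\Omega'$ over an interior point of its projection. Thus $\Sigma\in\O_2$ and $\diam(\Sigma)\leq1$, so that $\mu_2(\Sigma)\geq\pi^2$. By continuity of the eigenvalues, for large $k$ each inner cube contributes at most
\[
n_M:=\#\{j\in\mathbb Z_{\geq0}^p:\pi|j|\leq M\}.
\]
For large $k$ the inner cubes lie in $D_k$, so there are at most $|D_k|(Mh)^{-p}$ of them.

The other cubes which meet $D_k$ lie in $(1+\epsilon)D_k\setminus(1-2\epsilon)D_k$ for large $k$. Divide them into cubes of side $h/d$. The corresponding pieces have diameter less than $\pi h$, so each contributes at most one eigenvalue by the Payne--Weinberger inequality. Altogether,
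\[
\cN^N_{\Omega_k}(h^{-2})\leq(n_MM^{-p}+C_d\,\epsilon)|D_k|h^{-p}
\]
for large $k$. Now $n_MM^{-p}\to c_p$ as $M\to+\infty$, and $|D_k|\leq\omega_p(\diam(\Omega_k)/2)^p$ by the isodiametric inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
With $p=d-2$, the definition of $f_*$ reads
\begin{equation}\label{eq:fstar}
c_p\,\omega_p\big(f_*(k)\beta_k/2\big)^p=k.
\end{equation}

(i) We prove \eqref{eq:compact}. Let $h_k$ be as in \eqref{eq:count}, so that $\diam(\Omega_k)\leq Ch_k^{-2/p}$. Condition \eqref{eq:Vj} holds for $j=d-1$ by the perimeter constraint. It holds for $j<p$ because $h_k^{d-j}V_j(\Omega_k)\leq Ch_k^{d(1-j/p)}$. If it failed for $j=p$, then Lemma \ref{lem:collapse}, \eqref{eq:count} and \eqref{eq:fstar} would give $k\leq(1+o(1))(f(k)/f_*(k))^pk$ along a subsequence, which is impossible. So \eqref{eq:compact} holds, and the rest of the proof of Theorem \ref{thm:main} applies unchanged.

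By \eqref{eq:compact}, for large $k$ every admissible $\Omega$ with $\mu_k(\Omega)\leq\mu_k(B)$ has $|\Omega|\geq|B|/2$. Up to translations, the admissible domains with this volume bound form a compact set, by Blaschke's theorem. Hence a minimiser exists.

(ii) Let $D\subset\R^p$ be a ball of diameter less than $f(k)$. For small $\epsilon$, the domain $D\times(0,\epsilon)^2$ is admissible and its $k$-th eigenvalue is at most $\mu_k(D)$. Let $\diam(D)\uparrow f(k)$. Scaling, Weyl's law in $\R^p$ and \eqref{eq:fstar} give
\[
m_k\leq(1+o(1))(f_*(k)/f(k))^2\beta_k^2.
\]
On the other hand, Theorem \ref{thm:uniform} gives $\liminf\mu_k(\Omega_k)/\beta_k^2\geq1$ along any admissible subsequence of bounded diameter.
\end{proof}

\section{Geometric stability of the two-term Weyl law}\label{sec:stability}

Throughout this section $\Omega_n\to\Omega$ in $\O_d$ and $h=\alpha_n^{-1/2}\to0$. The symbols $H$, $L$, $U$, $\Theta$, $\delta$ and $\ell$ refer to $\Omega_n$, and $\nu$ is the outer unit normal of $\Omega_n$. We may assume that $B(0,r_0)\subset\Omega_n\subset B(0,1/r_0)$ for some $r_0>0$, and $n$ is always taken large. Limits of supporting hyperplanes are supporting hyperplanes, so we have the following fact.
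\begin{itemize}
\item[(N)] If $y_n\in\partial\Omega_n$ converge to a regular point $y\in\partial\Omega$, then any outer unit normals at $y_n$ converge to the normal at $y$.
\end{itemize}

\subsection{The boundary layer}

For the half-space $\{x_d>0\}$ and $h=1$, the analogue of $\Theta(x)$ is $c_d\pm w(x_d)$, where
\[
w(s)=(2\pi)^{-d}\int_{|\xi|<1}\cos(2s\xi_d)\,d\xi.
\]
The function $w$ is bounded, $w(s)=O(s^{-(d+1)/2})$ at infinity, and $\int_0^\infty w=c_{d-1}/4$ by Fourier inversion. Put
\[
\mathcal E_n(x)=h^{d-1}\Theta(x)-h^{-1}\big(c_d\pm w(\delta(x)/h)\big).
\]

\begin{lemma}\label{lem:layer}
For each $K>0$, $\int_{\Omega_n\cap\{\delta<Kh\}}|\mathcal E_n|\,dx\to0$.
\end{lemma}

\begin{proof}
Suppose that $x_n\in\Omega_n$ converge to a regular point of $\partial\Omega$ and that $s_n=\delta(x_n)/h\to s\in(0,\infty)$. We claim that $h\mathcal E_n(x_n)\to0$.

Dilate by $1/h$ and apply a rigid motion which takes $x_n$ to $(0,s_n)$ and a nearest boundary point to the origin. The resulting domains $G_n$ lie in $G=\{x_d>0\}$. By (N), they eventually contain any compact subset of $G$. For $\phi\in C_c^\infty(G)$ and $\alpha>0$, the functions $(H_{G_n}+\alpha)^{-1}\phi$ are bounded in $H^1(G_n)$. Extend them and their gradients by zero, and pass to weak limits in the weak form of the equation. We use test functions in $C_c^\infty(\R^d)$ in the Neumann case and in $C_c^\infty(G)$ in the Dirichlet case. The only possible limit is $(H_G+\alpha)^{-1}\phi$. Hence the spectral measures of $H_{G_n}$ at $\phi$ converge weakly to that of $H_G$, which has no atoms. This remains true if $\phi$ is replaced by $\phi_n\to\phi$ in $L^2$.

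Let $\phi_0\geq0$ be smooth, radial, non-zero and supported in $B(0,\min\{1,s/2\})$, and let $\phi_n$ be its translate to $(0,s_n)$. Regard $\widehat\phi_0$ as a function of $|\xi|$; it is positive on $[0,1]$. By the mean value property, an eigenfunction $u$ with eigenvalue $\alpha$ satisfies $\langle u,\phi_n\rangle=\widehat\phi_0(\sqrt\alpha)u(0,s_n)$. So $h^d\Theta(x_n)$ is the integral of $\widehat\phi_0(\sqrt\alpha)^{-2}$ over $[0,1)$ against the spectral measure at $\phi_n$. The same formula in $G$ gives $c_d\pm w(s)$, and the claim follows.

Now write $x=(1-ht)\rho_n(\theta)\theta$, where $\rho_n$ is the radial function of $\Omega_n$. Then $\delta(x)$ is comparable to $ht$, and $dx\leq Ch\,dt\,d\theta$. By the claim, $h\mathcal E_n\to0$ for all $t>0$ and almost all $\theta$. By \eqref{eq:LY}, $h\mathcal E_n$ is uniformly bounded. The lemma follows by dominated convergence.
\end{proof}

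\subsection{Reflection at a convex boundary}

We show that waves in $\Omega_n$ follow the billiard flow $\Phi_t$ of $\Omega$. The reflected wave is built by Kirchhoff's tangent plane approximation. We use it only at points where a ball touches the boundary from inside. The measure estimate in the next lemma goes back to McMullen \cite{McM}.

\begin{lemma}\label{lem:roll}
For $0<r<r_0$, let $Y_r$ be the set of points of $\partial\Omega_n$ which lie on the boundary of a ball of radius $r$ contained in $\Omega_n$. Then $|\partial\Omega_n\setminus Y_r|\leq Cr$. Moreover, for $y\in Y_r$ and regular $x\in\partial\Omega_n$,
\begin{equation}\label{eq:roll}
|(x-y)\cdot\nu(y)|\leq\frac{|x-y|^2}{2r},\qquad|\nu(x)-\nu(y)|\leq\frac{2|x-y|}r.
\end{equation}
\end{lemma}

\begin{proof}
The convex set $\{\delta\geq r\}$ contains $(1-r/r_0)\Omega_n$. The nearest point projection onto it is $1$-Lipschitz and maps $Y_r$ onto its boundary. Hence $|Y_r|\geq(1-r/r_0)^{d-1}|\partial\Omega_n|$.

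The first inequality in \eqref{eq:roll} holds because $(x-y)\cdot\nu(y)\leq0$ and $x\notin B(y-r\nu(y),r)$. This ball lies in the supporting half-space at $x$, so
\[
\tfrac r2|\nu(x)-\nu(y)|^2\leq(x-y)\cdot\nu(x)\leq(x-y)\cdot(\nu(x)-\nu(y)).
\]
This gives the second inequality.
\end{proof}

To discard $\partial\Omega_n\setminus Y_r$, we need waves which cannot concentrate on small sets. Let $\mathfrak h=L^2(\R^d)$. Operators on scalar functions act on $\mathfrak h$-valued functions in the obvious way, and functions on $\Omega_n$ are extended by zero. We write $a(hD)$ for the Fourier multiplier with $a(hD)e_\xi=a(\xi)e_\xi$.

A \emph{state} is a bounded sequence $u=u_n\in L^2(\Omega_n;\mathfrak h)$ such that, with $C$ independent of $n$,
\begin{equation}\label{eq:state}
\Big\|\int u\,\overline\phi\,dx\Big\|_{\mathfrak h}^2\leq Ch^{d-1}\|(L+i)^{-1}\phi\|^2\qquad\text{for all }\phi\in L^2(\Omega_n).
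\end{equation}
Clearly $U(t)$ maps states to states. A \emph{box} is a product $X\times\Xi$ of open balls in $\R^d$ with $\overline X\subset\Omega$. We say that $u$ \emph{lies in} $X\times\Xi$ if
\[
\|1_{\R^d\setminus X}\,u\|+\|1_{\R^d\setminus\Xi}(hD)u\|\to0.
\]
States which lie in disjoint boxes are asymptotically orthogonal.

\begin{prop}\label{prop:prop}
Let $z=(x_0,\theta)\in\Omega\times\Sp$ and $\tau>0$. Suppose that up to time $\tau$ the trajectory of $z$ has finitely many reflections, all at regular points and none at time $\tau$. For each box $\cW'\ni\Phi_\tau(z)$ there is a box $\cW\ni z$ such that $U(\tau)u$ lies in $\cW'$ whenever the state $u$ lies in $\cW$.
\end{prop}

\begin{proof}
By dividing $[0,\tau]$ into subintervals, we may assume that there is at most one reflection. A function is called \emph{negligible} on a set if there it and its derivatives are $O(h^j(1+|x|)^{-j})$ for every $j$. The convolution kernel of $q(hD)U_0(t)$ is
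\[
P_q(t,x)=(2\pi h)^{-d}\int q(\xi)e^{ix\cdot\xi/h-its_\xi}\,d\xi.
\]
Let $q$ range over a bounded set of scalar or $\mathfrak h$-valued functions in $C_c^\infty(\R^d)$, and let $c>0$. Integration by parts gives, for all $j$ and $l$,
\begin{equation}\label{eq:nonstat}
\begin{gathered}
|(h\nabla)^lP_q(t,x)|\leq Ch^{-d}\Big(1+\frac{|x|+|t|}h\Big)^{-j}\\
\text{whenever }|x-t\xi|\geq c(|x|+|t|)\text{ for all }\xi\in\supp q.
\end{gathered}
\end{equation}

\emph{Step 1: the free wave.} Let $\cW=B(x_0,\epsilon/2)\times B(\theta,\epsilon/2)$, with a small $\epsilon$ to be chosen. Take $\zeta\in C_c^\infty(B(x_0,\epsilon))$ and $a\in C_c^\infty(B(\theta,\epsilon))$ equal to $1$ on the two factors of $\cW$. For a state $u$ in $\cW$, put $v(t)=U_0(t)a(hD)\zeta u$. Then $\|v(0)-u\|\to0$. By \eqref{eq:nonstat}, for $0\leq t\leq\tau$ the function $v(t)$ is negligible outside $B(x_0+t\theta,2(1+\tau)\epsilon)$.

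If there is no reflection and $\epsilon$ is small, we multiply $v$ by a function in $C_c^\infty(\Omega)$ equal to $1$ near all these balls. Duhamel's formula then gives $\|U(\tau)u-v(\tau)\|\to0$, which proves the proposition in this case.

For the case of one reflection, we need the pointwise bound
\begin{equation}\label{eq:sup}
\|v(t,x)\|_{\mathfrak h}+\|h\nabla v(t,x)\|_{\mathfrak h}\leq C.
\end{equation}
We have $v(t,x)=\int u\,\overline{\zeta\psi}$ with $\psi=\overline{P_a(t,x-\cdot)}$, taking $\zeta$ real. The function $\psi_1=(L_0+i)^{-1}\psi$ satisfies
\[
\|\psi_1\|^2=(2\pi h)^{-d}\int\frac{|a(\xi)|^2}{1+s_\xi^2}\,d\xi\leq Ch^{1-d},\qquad\|h\nabla\psi_1\|\leq C\|\psi_1\|.
\]
Since $\zeta\psi=(L+i)(\zeta\psi_1)-[L_0,\zeta]\psi_1$, we get $\|(L+i)^{-1}\zeta\psi\|\leq C\|\psi_1\|$. Now \eqref{eq:state} bounds $v$. Replacing $a$ by $i\xi a$ bounds $h\nabla v$.

\emph{Step 2: choice of parameters.} Let the reflection take place at time $t_*\in(0,\tau)$ at the point $y_0$, with normal $\nu_0$ and outgoing direction $\theta^*$. Then $\theta\cdot\nu_0=-\theta^*\cdot\nu_0>0$. We claim that there is $c>0$ such that, for all small $\eta>0$ and large $n$,
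\begin{equation}\label{eq:transv}
|x-y-t\xi|\geq c(|x-y|+|t|)
\end{equation}
whenever $x,y\in\partial\Omega_n$, $|y-y_0|<\eta$, $-\eta\leq t+t_*\leq\tau+\eta$ and $\xi\in B(\theta,\eta)\cup B(\theta^*,\eta)$.

For $x$ in a small fixed neighbourhood of $y_0$, fact (N) and the inequalities $(x-y)\cdot\nu(y)\leq0\leq(x-y)\cdot\nu(x)$ show that $x-y$ is almost orthogonal to $\nu_0$. As $|\xi\cdot\nu_0|$ is bounded below, \eqref{eq:transv} follows. For the other $x$, it follows because the segments $y_0+[-t_*,\tau-t_*]\theta$ and $y_0+[-t_*,\tau-t_*]\theta^*$ meet $\partial\Omega$ only at $y_0$.

Let $X(t)$ and $X^*(t)$ be the closed balls of radius $2(2+\tau)\eta$ centred at $y_0+(t-t_*)\theta$ and $y_0+(t-t_*)\theta^*$. Fix $\eta<\min\{t_*,\tau-t_*\}$ so small that \eqref{eq:transv} holds and
\[
X(0),X^*(\tau)\subset\Omega,\qquad X^*(0),X(\tau)\subset\R^d\setminus\overline\Omega,\qquad X^*(\tau)\times B(\theta^*,\eta)\subset\cW'.
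\]
Let $R_y$ be the linear reflection in $\nu(y)^\perp$. By (N), there is $\eta'\in(0,\eta)$ such that $R_yB(\theta,\eta/2)\subset B(\theta^*,\eta)$ for all regular $y\in\partial\Omega_n\cap B(y_0,\eta')$. Put
\[
\Gamma=(t_*-\eta',t_*+\eta')\times(\partial\Omega_n\cap B(y_0,\eta')).
\]
Take $b\in C_c^\infty(B(\theta,\eta/2))$ equal to $1$ on $B(\theta,\eta/4)$. Finally, fix $\epsilon<\eta/4$ so small that $v$ is negligible on $([0,\tau]\times\partial\Omega_n)\setminus\Gamma$, that $v(0)$ is negligible outside $\Omega_n$, and that $v(\tau)$ is negligible in $\Omega_n$.

\emph{Step 3: the reflected wave.} Differentiate $b(hD)U_0(t-s)(1_{\Omega_n}v(s))$ with respect to $s$, apply Green's formula, and integrate over $0\leq s\leq\tau$. This gives $\|v(t)-v_\Gamma(t)\|\to0$, where for measurable $E\subset\Gamma$ we set
\begin{gather*}
v_E(t,x)=\int_EP_{q_{s,y}}(t-s,x-y)\,ds\,dS(y),\\
q_{s,y}(\xi)=\tfrac12b(\xi)\big((\nu(y)\cdot\xi)\,v(s,y)-ih\partial_\nu v(s,y)\big).
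\end{gather*}
Define $v_E^*$ in the same way, with $q_{s,y}\circ R_y$ in place of $q_{s,y}$. By \eqref{eq:sup}, all these symbols form a bounded set. Both $v_E$ and $v_E^*$ solve $i\partial_t=L_0$ on $\R^d$. By \eqref{eq:nonstat}, for $0\leq t\leq\tau$ they are negligible outside $X(t)$ and $X^*(t)$ respectively. In particular, $v_E^*(\tau)$ lies in $\cW'$.

Put $\mathsf k(t,x)=h^{-d}(1+(|x|+|t|)/h)^{-d-1}$. By convexity, $|\partial\Omega_n\cap B(x,\rho)|\leq C\rho^{d-1}$ for all $x$ and $\rho$. Hence
\begin{equation}\label{eq:schur}
\int_{\R\times\partial\Omega_n}\mathsf k(t-s,x-y)\,ds\,dS(y)\leq C.
\end{equation}
The inner product of $P_q(t-s,\cdot-y)$ and $P_{q'}(t-s',\cdot-y')$ in $L^2(\R^d;\mathfrak h)$ equals $P_{\langle q,q'\rangle}(s'-s,y'-y)$. For the symbols above, this is at most $C\mathsf k(s'-s,y'-y)$ in modulus, by \eqref{eq:nonstat} and \eqref{eq:transv}. The same applies after multiplying the symbols by $\xi$. Therefore
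\begin{equation}\label{eq:L2}
\|v_E(t)\|^2+\|h\nabla v_E(t)\|^2+\|v^*_E(t)\|^2+\|h\nabla v^*_E(t)\|^2\leq C|E|.
\end{equation}

\emph{Step 4: the boundary condition.} Fix $r\in(0,r_0)$. Let $E=\{(s,y)\in\Gamma:y\in Y_r\}$ and $W=v_E\pm v_E^*$. We claim that, almost everywhere on $[0,\tau]\times\partial\Omega_n$,
\begin{equation}\label{eq:defect}
\|h\partial_\nu W\|_{\mathfrak h}\leq C_rh\quad\text{if }\#=N,\qquad\|W\|_{\mathfrak h}\leq C_rh\quad\text{if }\#=D.
\end{equation}
The integrand of $W$ is
\[
G(x)=P_{q_{s,y}}(t-s,x-y)\pm P_{q_{s,y}}(t-s,R_y(x-y)).
\]
On the tangent plane at $y$, $\nu(y)\cdot\nabla G$ vanishes in the Neumann case and $G$ vanishes in the Dirichlet case. Let $x\in\partial\Omega_n$ be regular and put $\rho=|x-y|+|t-s|$. By \eqref{eq:schur}, it suffices to bound $h\nu(x)\cdot\nabla G(x)$, respectively $G(x)$, by $C_rh\,\mathsf k(t-s,x-y)$.

If $\rho\geq h^{1/2}$, this follows from \eqref{eq:transv} and \eqref{eq:nonstat} with $j=d+3$. If $\rho<h^{1/2}$, then by \eqref{eq:roll} the distance from $x$ to the tangent plane is at most $\rho^2/(2r)=o(\rho)$. So \eqref{eq:transv} holds, with $c/2$ in place of $c$, along the perpendicular from $x$ to that plane. The mean value theorem, \eqref{eq:roll} and \eqref{eq:nonstat} then give the bound
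\[
C\left(\frac\rho r+\frac{\rho^2}{rh}\right)h^{-d}\left(1+\frac\rho h\right)^{-d-3}\leq\frac Cr\,h\,\mathsf k(t-s,x-y).
\]
This proves \eqref{eq:defect}.

\emph{Step 5: comparison with the true solution.} Restrict $W$ to $\Omega_n$ and put $Z=W(\tau)-U(\tau)W(0)$. Let $\Pi$ be the spectral projection onto $\{h^2H\leq A\}$, and let $\phi(t)=U(t-\tau)\Pi Z$. By Green's formula,
\[
\|\Pi Z\|^2=\int_0^\tau\frac d{dt}\langle W,\phi\rangle\,dt=\frac i2\int_0^\tau\!\!\int_{\partial\Omega_n}\big(\langle h\partial_\nu W,\phi\rangle_{\mathfrak h}-\langle W,h\partial_\nu\phi\rangle_{\mathfrak h}\big)\,dS\,dt.
\]
Only the first term is present in the Neumann case, and only the second in the Dirichlet case.

Since $x\cdot\nu\geq r_0$, the divergence theorem for $x|\psi|^2$ gives the uniform trace inequality $\|\psi\|^2_{L^2(\partial\Omega_n)}\leq C\|\psi\|(\|\psi\|+\|\nabla\psi\|)$. We apply it to $\phi$ in the Neumann case. In the Dirichlet case we apply it to $h\nabla\phi$, using the estimate $\|\nabla^2\phi\|\leq\|H\phi\|$ for convex domains \cite[Ch.~3]{Gri}. In both cases the relevant trace has norm at most $C_Ah^{-1/2}\|\Pi Z\|$. By \eqref{eq:defect}, $\|\Pi Z\|\leq C_{A,r}h^{1/2}$.

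The functions $W(0)$ and $W(\tau)$ are negligible near $\partial\Omega_n$. Up to negligible errors they thus belong to $H_0^1(\Omega_n;\mathfrak h)$, and \eqref{eq:L2} gives $\|(1-\Pi)Z\|\leq CA^{-1/2}+o(1)$. As $A$ is arbitrary, $\|Z\|\to0$.

Up to negligible errors, $1_{\Omega_n}W(0)=v_E(0)$ and $1_{\Omega_n}W(\tau)=v_E^*(\tau)$. Moreover, $u=v_E(0)+v_{\Gamma\setminus E}(0)+o(1)$ in $L^2$. By \eqref{eq:L2} and Lemma \ref{lem:roll},
\[
\limsup_{n\to+\infty}\|U(\tau)u-v_E^*(\tau)\|\leq Cr^{1/2},
\]
with $C$ independent of $r$. Since $v_E^*(\tau)$ lies in $\cW'$ for every $r$, so does $U(\tau)u$.
\end{proof}

\subsection{The interior}

We now use non-periodicity, following the scheme of Duistermaat and Guillemin \cite{DG} and Ivrii \cite{Ivr}.

\begin{prop}\label{prop:interior}
If $\Omega$ is non-periodic and $\chi_0\in C_c^\infty(\Omega)$ is real, then
\[
h^{d-1}\int\chi_0^2(\Theta-c_dh^{-d})\to0.
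\]
\end{prop}

\begin{proof}
Fix $t_0>0$ with $4t_0<\dist(\supp\chi_0,\partial\Omega)$, and fix $T>t_0$. Consider real smooth functions $\chi$ and $a$ with $\supp\chi\subset\supp\chi_0$ and $\supp a\subset B(0,3)$. With $\sigma_\xi$ associated to $\chi$, put
\[
F_n(s)=(2\pi)^{-d}h^{-1}\int a(\xi)^2\,\sigma_\xi\big((-\infty,s)\big)\,d\xi.
\]
Define $F_n^0$ likewise from $\sigma_\xi^0$, and let $M_n=F_n-F_n^0$.

\emph{Step 1: short times.} By Lemma \ref{lem:packet}(iii), the derivatives $(F_n^0)'$ are uniformly bounded. In the notation of its proof, $(F_n^0)'(s)=(2\pi)^{-d}q^{d-2}\int_\Sp(a^2*\mathfrak m)(q\theta)\,d\theta$. This converges locally uniformly to the constant
\[
\Lambda=\Lambda(\chi,a):=(2\pi)^{-d}\int\chi^2\,dx\int_\Sp a^2\,d\theta.
\]
By Lemma \ref{lem:packet}(i), $|\widehat{dM_n}(t)|\leq Cht^2$ for $|t|\leq t_0$. So the $M_n$ are uniformly bounded, by Lemma \ref{lem:smooth} and \eqref{eq:inv}. By Helly's theorem, each subsequence has a further subsequence which converges at every point. Any such limit $M$ is bounded, $M(s)+\Lambda s$ is non-decreasing, and $\widehat M=0$ on $(-t_0,t_0)$ by \eqref{eq:inv}. Applying Lemma \ref{lem:smooth} to $M$, we get
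\begin{equation}\label{eq:bad}
\limsup|M_n(0)|\leq C\Lambda/t_0,
\end{equation}
with an absolute constant $C$. Along the subsequence, $dF_n\to dM+\Lambda\,ds$ as tempered distributions.

\emph{Step 2: construction of states.} Let $g=\widehat\gamma$, where $\gamma\in C_c^\infty(-t',t')$ and $t'\leq t_0$. Regarding $\xi$ as the variable of $\mathfrak h$, put
\[
u_g=(2\pi)^{-d/2}h^{-1/2}a(\xi)\,g(L)(\chi e_\xi).
\]
Plancherel's theorem in $\xi$ gives \eqref{eq:state}. By Lemma \ref{lem:packet}(i),
\[
g(L)(\chi e_\xi)=e_\xi\int\gamma(t)e^{-its_\xi}\chi(\cdot-t\xi)\,dt+O(h)
\]
in $L^2$, uniformly for $|\xi|\leq3$. The last integral is $O((1+|s_\xi|)^{-1})$ in $H^1(\R^d)$, and $\int_{|\xi|<3}(1+|s_\xi|)^{-2}d\xi\leq Ch$. Hence $u_g$ is a state, and it lies in every box which contains $(\supp\chi+B(0,3t'))\times\supp a$. For two such functions $g_1,g_2$,
\begin{equation}\label{eq:corr}
\langle U(\tau)u_{g_1},u_{g_2}\rangle=\int e^{-i\tau s}g_1(s)\overline{g_2(s)}\,dF_n(s).
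\end{equation}

\emph{Step 3: long times.} Call $z=(x,\theta)\in\supp\chi_0\times\Sp$ \emph{good} if its trajectory has the properties in the definition of non-periodicity. We claim that each good $z$ has a neighbourhood $\mathcal V_z\subset\R^{2d}$ such that
\begin{equation}\label{eq:good}
\limsup|M_n(0)|\leq C\Lambda/T\qquad\text{whenever }\supp\chi\times\supp a\subset\mathcal V_z.
\end{equation}

Let $t_1\in[t_0,T]$. Since the trajectory does not return to $z$, there are a box $X\times\Xi\ni z$ and $t'\in(0,t_0)$ such that $B(x,4t')\subset X$ and $\Phi_t(z)\notin\overline{X\times\Xi}$ for $|t-t_1|<t'$. This is also true if $t_1$ is a time of reflection, because $\overline X\subset\Omega$. Choose $\tau$ with $|\tau-t_1|<t'$ which is not a time of reflection. Choose a box $\cW'\ni\Phi_\tau(z)$ disjoint from $X\times\Xi$, and let $\cW$ be given by Proposition \ref{prop:prop}.

Suppose that $\supp\chi\times\supp a$ is close enough to $z$, and write $g_j=\widehat\gamma_j$. Then $u_{g_2}$ lies in $X\times\Xi$ for every $\gamma_2\in C_c^\infty(-t',t')$, and $u_{g_1}$ lies in $\cW$ whenever $\gamma_1$ is supported close enough to $0$. So \eqref{eq:corr} tends to zero, and any limit $M$ satisfies
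\[
\int e^{-i\tau s}g_1\overline{g_2}\,(dM+\Lambda\,ds)=0.
\]
Let $\gamma_1$ tend to the Dirac mass at $0$. It follows that the Fourier transform of $dM+\Lambda\,ds$ vanishes on the interval $(\tau-t',\tau+t')$, which contains $t_1$. Hence $\widehat M$ vanishes on this interval, away from the origin.

These intervals depend only on $z$ and $t_1$, and finitely many of them cover $[t_0,T]$. This determines $\mathcal V_z$. As $M$ is real, we conclude with Step 1 that $\widehat M=0$ on $(-T,T)$. Thus $M*\kappa_T=0$, and Lemma \ref{lem:smooth} gives \eqref{eq:good}.

\emph{Step 4: summation.} Choose a compact set $\mathcal K$ of good points whose complement in $\supp\chi_0\times\Sp$ has measure less than $1/T$. Take finite families $\chi^{(j)}$ and $a^{(l)}$ as above, with $\sum(\chi^{(j)})^2=\chi_0^2$ and $\sum(a^{(l)})^2\leq1$, and with equality in the latter on $B(0,2)$. If the supports are small enough, each set $\supp\chi^{(j)}\times\supp a^{(l)}$ which meets $\mathcal K$ lies in some $\mathcal V_z$. We use \eqref{eq:good} for these pairs. For the other pairs we use \eqref{eq:bad}; their constants $\Lambda$ add up to at most $C/T$. By \eqref{eq:planch} and Lemma \ref{lem:packet}(ii),
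\[
\limsup_{n\to+\infty}h^{d-1}\left|\int\chi_0^2(\Theta-c_dh^{-d})\right|\leq\frac CT\left(1+\frac1{t_0}\right),
\]
with $C$ independent of $T$. Let $T\to+\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:twoterm}}

For $s>0$, the level set $\{\delta=hs\}$ has measure at most $|\partial\Omega_n|$, and this measure tends to $|\partial\Omega|$. By the coarea formula,
\[
h^{-1}\int_{\Omega_n}w(\delta/h)\,dx\to\frac{c_{d-1}}4|\partial\Omega|.
\]
So it remains to prove that $\int_{\Omega_n}\mathcal E_n\to0$.

Fix a small $\epsilon>0$ and $K\geq1$. Choose $\phi\in C_c^\infty(\Omega;[0,1])$ equal to $1$ at all points of $\Omega$ at distance at least $\epsilon$ from $\partial\Omega$, with $|\nabla^j\phi|\leq C_j\epsilon^{-j}$. Put $\chi_0=\sin(\pi\phi/2)$ and $\widetilde\chi_i=\cos(\pi\phi/2)\chi_i$, where $(\chi_i)_{i\geq1}$ is the Whitney partition of $\Omega_n$ from Section \ref{sec:bounds}. Then $\chi_0^2+\sum\widetilde\chi_i^2=1$ on $\Omega_n$. If $\widetilde\chi_i\neq0$ and $n$ is large, then $B(z_i,r_i)\subset\{\delta<3\epsilon\}$. Hence the $\widetilde\chi_i$ satisfy the derivative bounds of Proposition \ref{prop:local}, uniformly in $\epsilon$ and $n$.

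By Lemma \ref{lem:layer}, the terms with $r_i<Kh$ contribute $o(1)$ to $\int\mathcal E_n$. All other terms are supported in $\{\delta>Kh\}$, where the integral of $h^{-1}|w(\delta/h)|$ is at most $CK^{-1/2}$. Apply Proposition \ref{prop:interior} to $\chi_0$, and Proposition \ref{prop:local} with \eqref{eq:coarea} to the terms with $r_i\geq Kh$. This gives
\[
\left|\int_{\Omega_n}\mathcal E_n\right|\leq o(1)+CK^{-1/3}+C\int_\Sp\int_{\Omega_n\cap\{\delta<3\epsilon\}}\frac{dx\,d\theta}{\ell(x,\theta)}.
\]

Fix $\theta$. The layer has volume $O(\epsilon)$, so the points with $\ell\geq\sqrt\epsilon$ contribute $O(\sqrt\epsilon)$ to the inner integral. The other points contribute at most the measure of the set of chords shorter than $\sqrt\epsilon$, viewed as a subset of the projection $D$ of $\Omega_n$ onto $\theta^\perp$. The chord length is concave on $D$ and is at least $2r_0$ at the origin. It is therefore at least $\sqrt\epsilon$ on $(1-\sqrt\epsilon/(2r_0))D$, so this contribution is also $O(\sqrt\epsilon)$. Thus
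\[
\limsup_{n\to+\infty}\left|\int_{\Omega_n}\mathcal E_n\right|\leq C(K^{-1/3}+\sqrt\epsilon).
\]
Letting $K\to+\infty$ and $\epsilon\to0$ completes the proof.\qed

\end{document}
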